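\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmu}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Se}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fmod}{mod}

\begin{document}

\title[Non-periodic $n$-representation-finite algebras]{Non-periodic $n$-representation-finite self-injective algebras}
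\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $n$-abelian categories from triangulations of closed surfaces. For every $n\geq2$ we obtain a self-injective algebra which has an $n$-cluster-tilting module but is not periodic. Moreover, these algebras are not socle equivalent to orbit algebras of repetitive categories. Hence neither Dugas' periodicity theorem nor Riedtmann's structure theorem for representation-finite self-injective algebras extends to any higher dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $n\geq2$. This article is concerned with self-injective algebras which are \emph{$n$-representation-finite}, that is, which have an $n$-cluster-tilting module in the sense of Iyama \cite{Iy}. No condition on the global dimension is imposed.

The classical case $n=1$ is governed by two theorems. Over an algebraically closed field, a connected non-simple representation-finite self-injective algebra is socle equivalent to an orbit algebra of the repetitive category of a tilted algebra. This is the outcome of the work of Riedtmann and others, see \cite{Ri,Sk}. Building on the classification, Dugas proved that all these algebras are periodic \cite{Du}.

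Both theorems have been partially extended to higher dimensions. Erdmann--Holm showed that every module over an $n$-representation-finite self-injective algebra has bounded Betti numbers \cite{EH}. Darp\"o--Iyama constructed many such algebras as orbit algebras of repetitive categories \cite{DI}, and the periodicity of algebras of this kind was related to the fractional Calabi--Yau property by Chan--Darp\"o--Iyama--Marczinzik \cite{CDIM}. These works leave two problems open. Is every $n$-representation-finite self-injective algebra periodic? Does every such algebra come from a repetitive category?

Recently, Enomoto disproved the periodicity conjecture by means of a $36$-dimensional non-periodic algebra whose simple modules have period four \cite{En}. The first problem asks for more, since an $n$-cluster-tilting module controls the whole module category and such modules are rare, cf.\ \cite[Sec.~1]{Kv}. We answer both questions in the negative.

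\begin{thmu}[see Theorem \ref{main} for details]
Let $n\geq2$ and let $K$ be a field. There exists a connected $n$-representation-finite self-injective $K$-algebra $\Pi$ which is not socle equivalent to an orbit algebra of a repetitive category. If $K$ is not algebraic over a finite field, then $\Pi$ can be chosen so that it has an indecomposable non-projective module which is not periodic. In particular, $\Pi$ is then not periodic.
\end{thmu}

Our algebras are finite coverings of twisted versions of the Jacobian algebras of closed surfaces. The latter were introduced by Labardini-Fragoso \cite{LF}; they are symmetric and of period four by results of Ladkani, Valdivieso-D\'iaz and Erdmann--Skowro\'nski \cite{La,VD,ES}. Each vertex of the triangulation determines a polygon, and the diagonals of this polygon determine uniserial modules. The main step is the following result.

\begin{thmu}[see Theorem \ref{ct} for details]
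Each $n$-dissection of the polygons of an $n$-weighted triangulation gives rise to an $n$-cluster-tilting module, and hence to an $n$-abelian category with an additive generator.
\end{thmu}

In Jasso's theory of $n$-abelian categories \cite{Ja}, an $n$-cluster-tilting subcategory is governed by its own exact sequences with $n+2$ terms. Here we make no attempt to classify modules. We produce one such sequence for each indecomposable object of a candidate subcategory, and show that this forces the subcategory to be $n$-cluster-tilting (Proposition \ref{criterion}). The sequences are read off from pairs of adjacent cells of the dissection. Their existence is insensitive to the scalars in the relations, whereas periodicity detects the holonomy of these scalars along closed curves.

Let us illustrate this for $n=2$. The Klein quartic has a triangulation with $24$ vertices of valence $7$. The associated algebra is $\ZZ/2$-graded by path length, and its double covering has $168$ simple modules. Triangulate each of the $24$ heptagons. Every diagonal cuts off an odd number of sides on exactly one side, and this gives a uniserial module of odd length. These modules, the simple modules, their suitably shifted syzygies and the projective modules form a $2$-cluster-tilting module. Twisting the relations by a cohomology class of infinite order destroys periodicity and preserves this property.

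Several ingredients have precedents. Destroying periodicity by a scalar parameter goes back to Liu--Schulz \cite{LS}, and its use for algebras of period four is due to Enomoto. A $3$-cluster-tilting module for an algebra of quaternion type was found by B\"ohmler--Marczinzik \cite{BoM}, and related candidates for weighted surface algebras have been examined by Erdmann. Dissections into $(n+1)$-gons model higher cluster categories of type $A$ \cite{BM}, and the two sides of a diagonal behave like the taggings of \cite{FST}. Proposition \ref{criterion} is in the spirit of \cite{IY} and, for $n=2$, of \cite{XO}.

The article is organized as follows. Section \ref{sec:prelim} contains the recognition criterion. In Section \ref{sec:algebras} we define the algebras and study their uniserial modules. The $n$-cluster-tilting modules are constructed in Section \ref{sec:ct}. Periodicity and orbit algebras are treated in Section \ref{sec:periodicity}. In Section \ref{sec:examples} we give examples for every $n$ and deduce the main theorem.

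\section{Preliminary concepts}\label{sec:prelim}

We first fix our notation, and then give a criterion to recognize $n$-cluster-tilting subcategories.

\subsection{Conventions and notation}

Throughout, $K$ is a field and $n\geq2$. Algebras and modules are finite dimensional, modules are right modules, and paths are composed from left to right. A functorially finite subcategory $\M$ of $\fmod\Pi$ is \emph{$n$-cluster-tilting} if
\begin{align*}
\M&=\{X\mid \Ext^j_\Pi(X,\M)=0\text{ for }0<j<n\}\\
&=\{X\mid \Ext^j_\Pi(\M,X)=0\text{ for }0<j<n\}.
\end{align*}
Such a subcategory is $n$-abelian \cite[Thm.~3.16]{Ja}. A module $M$ is $n$-cluster-tilting if $\add M$ is.

Let $\Pi$ be self-injective. Its stable category $\T$ is triangulated with suspension $\Sigma=\Omega^{-1}$. It has the Serre functor $\Se=\Omega\nu$, where $\nu$ is the Nakayama functor. We write triangles as $X\to Y\to Z$. The algebra $\Pi$ is \emph{periodic} if it is $\Omega$-periodic as a bimodule; in this case every object of $\T$ is $\Omega$-periodic. Two self-injective algebras are \emph{socle equivalent} if their quotients by the socle are isomorphic.

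\subsection{A recognition criterion}

\begin{proposition}\label{criterion}
Let $\U\subseteq\T$ be the additive closure of an object. Let $\N$ be the extension closure of the $\Sigma^j\U$ with $0<j<n$. Suppose that the following conditions hold:
\begin{enumerate}
\item[(R1)] We have $\T(\U,\N)=0$ and $\Se\U=\Sigma^n\U$.
\item[(R2)] Each simple module belongs to $\Sigma^j\U$ for some $j\in\ZZ$.
\item[(R3)] For each indecomposable $U\in\U$ there are triangles
\[
F\oplus F'\to U\to Y\qquad\text{and}\qquad G\to Y\to Z
\]
with $F\in\U$ and $F',G\in\N$, such that $U$ is not a summand of $F$ and the composite $X\to U\to Y\to Z$ vanishes whenever $X\to U$ is not a retraction.
\end{enumerate}
Then the preimage of $\U$ in $\fmod\Pi$ is $n$-cluster-tilting.
\end{proposition}

\begin{proof}
Put $\V=\{X\in\T\mid\T(X,\N)=0\}$. By (R1) and Serre duality, $\V$ is also the right orthogonal of $\U$ in degrees $1,\dots,n-1$, and $\U\subseteq\V$. Functorial finiteness is automatic. Thus it is enough to rule out an indecomposable $X\in\V$ which is not in $\U$.

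Let $u\colon X\to U$ be a morphism with $U\in\U$ indecomposable. It is not a retraction, so $X\to Y$ factors through $G$ and therefore vanishes. Hence $u$ factors through $F\oplus F'$, and so through the radical morphism $F\to U$. Since the radical of $\U$ is nilpotent, iteration gives $\T(X,\U)=0$.

It follows that $\T(\Sigma X,\Sigma^j\U)=0$ for $1\leq j\leq n$. So $\Sigma X\in\V$, and $\Sigma X\notin\U$ because $\T(\Sigma X,\Se\Sigma X)\neq0$. By induction, $\T(\Sigma^kX,\U)=0$ for all $k\geq0$. By (R2), for large $k$ the object $\Sigma^kX$ has no non-zero morphism to a simple module. This is impossible for a non-zero object of $\T$.
\end{proof}

\begin{remark}
Condition (R3) is a folded form of an Auslander--Reiten $(n+2)$-angle ending in $U$, cf.\ \cite{IY}. The object $F$ is the last of the $n$ middle terms, and the others are collected in $F'$ and $G$.
\end{remark}

\section{Algebras of triangulated surfaces}\label{sec:algebras}

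In this section we introduce our algebras, resolve their uniserial modules, and construct the triangles needed later.

\subsection{Definition and basic properties}

Let $\TT$ be a simplicial triangulation of a closed connected oriented surface, all of whose vertices have the same valence $v\geq4$. Let $Q$ be the quiver whose vertices are the edges of $\TT$ and whose arrows are the corners of its triangles. The corner at a vertex $p$ is directed counterclockwise around $p$.

Let $\alpha\colon i\to j$ be a corner at $p$. We write $\bar\alpha$ for the other arrow starting at $i$. The two arrows starting at $j$ are $g\alpha$, which is a corner at $p$, and $f\alpha$, which lies in the same triangle as $\alpha$. Thus
\[
f^3=1,\qquad g^v=1,\qquad \overline{f\alpha}=g\alpha,\qquad gf^2\alpha=\bar\alpha .
\]
A \emph{$g$-path} is a path of the form $\alpha\cdot g\alpha\cdots g^{l-1}\alpha$. For $l=v-1$ and $l=v$ we denote it by $A_\alpha$ and $B_\alpha$ respectively.

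Fix a simplicial $1$-cocycle $\kappa$ on $\TT$ with values in $K^\times$. Let $\kappa(\alpha)$ be its value on the edge $i$, oriented away from $p$. Then $\kappa(\alpha)\kappa(\bar\alpha)=1$ and $\kappa(\alpha)\kappa(f\alpha)\kappa(f^2\alpha)=1$. Hence we can choose $c_\alpha\in K^\times$ with $c_{f\alpha}=\kappa(\alpha)c_\alpha$.

\begin{definition}
The algebra $\Lambda=\Lambda(\TT,\kappa)$ is the quotient of $KQ$ by the relations
\begin{equation}\label{rel}
\alpha\cdot f\alpha=c_\alpha A_{\bar\alpha},\qquad
\alpha\cdot f\alpha\cdot gf\alpha=0,\qquad
\alpha\cdot g\alpha\cdot fg\alpha=0 .
\end{equation}
We denote the projective module $e_i\Lambda$ by $P_i$ and its top by $S_i$.
\end{definition}

For $c=1$ this is a weighted surface algebra, and the following lemma is contained in \cite{ES}.

\begin{lemma}\label{basis}
Let $\alpha$ start at $i$. Then $B_{\bar\alpha}=\kappa(\alpha)B_\alpha$, and $P_i$ has a basis consisting of $e_i$, the $g$-paths from $i$ of lengths $1,\dots,v-1$, and $B_\alpha$. In particular, $\dim P_i=2v$, we have $\dim e_i\Lambda e_j\leq1$ for $i\neq j$, and $\Lambda$ is self-injective with $\soc P_i=KB_\alpha$.
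\end{lemma}

\begin{proof}
The two ways of reducing $\alpha\cdot f\alpha\cdot f^2\alpha$ give $c_\alpha B_{\bar\alpha}=c_{f\alpha}B_\alpha$. The third relation then shows that $B_\alpha$ is killed by both arrows. Hence the listed paths span $P_i$.

Conversely, take a vector space with this basis and put $B_{\bar\alpha}=\kappa(\alpha)B_\alpha$; this is symmetric in $\alpha$ and $\bar\alpha$. Let all arrows kill $B_\alpha$. On a shorter $g$-path with last arrow $\beta$, let $g\beta$ act by concatenation. Let $f\beta$ act on it by zero, except that $\beta\cdot f\beta=c_\beta A_{\bar\beta}$.

The first relation holds on $e_i$ by definition. On an arrow $\beta$, the relation for $f\beta$ reads $c_\beta B_{\bar\beta}=c_{f\beta}B_\beta$, and both sides of the relation for $g\beta$ vanish. On longer paths both sides vanish as well. The zero relations hold because $gf\beta$ is the $f$-successor of the last arrow of $A_{\bar\beta}$. Thus the listed paths are linearly independent.

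Since $\TT$ is simplicial, the paths of lengths $1,\dots,v-1$ end at distinct vertices of $Q$, all different from $i$. So $\soc P_i\cong S_i$ for each $i$. Then $P_i$ embeds in the injective hull of $S_i$, and comparing total dimensions shows that $\Lambda$ is self-injective.
\end{proof}

\begin{definition}
Put $h=n+1$ and $N=2n-2$. An \emph{$n$-weighting} of $\TT$ assigns a positive integer $w(\alpha)$ to each corner, subject to the following conditions:
\begin{enumerate}
\item The weights in each triangle add up to $h$.
\item The weights around each vertex add up to $h$ modulo $N$.
\end{enumerate}
\end{definition}

Fix an $n$-weighting, and note that $w(\alpha)\leq n-1$. The weights make $\Lambda$ a $\ZZ/N$-graded algebra. Graded $\Lambda$-modules are the modules over the corresponding $N$-fold covering $\widetilde\Lambda$, which is self-injective. From now on $\T$ is the stable category of $\widetilde\Lambda$.

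Let $X\sh{j}$ be obtained from $X$ by raising all degrees by $j$. We put $\Phi=\Sigma\sh1$ and write $X\approx Y$ if $X\cong\Phi^kY$ for some $k$. Thus
\begin{equation}\label{approx}
X\sh j\approx\Sigma^{-j}X,\qquad \Sigma^NX\approx X,\qquad
\Sigma^{-1}X\sh{-h}\approx\Sigma^3X\sh h\approx\Sigma^nX .
\end{equation}

\subsection{Uniserial modules}

Let $p$ be a vertex of $\TT$. We number the edges at $p$ by the integers, with period $v$, so that the corners at $p$ are $\alpha_i\colon i\to i+1$. Choose integers $x_i$ with $x_{i+1}=x_i+w(\alpha_i)$; then $x_{i+v}\equiv x_i+h$. Congruences are modulo $N$ unless stated otherwise. Put $u_{a,b}=\alpha_a\cdots\alpha_{b-1}$. For $a\leq b\leq a+v-2$ the module
\[
[a,b]=P_a/(\bar\alpha_a\Lambda+u_{a,b+1}\Lambda)
\]
is uniserial with factors $S_a,\dots,S_b$. We grade it by placing $S_j$ in degree $x_j$. Projective modules are graded so that the maps under consideration are homogeneous.

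If $2\leq b-a\leq v$, then $u_{a,b}\Lambda\cong[b,a+v]$, and so
\begin{equation}\label{cosyz}
P_a/u_{a,b}\Lambda\cong\Sigma[b,a+v].
\end{equation}
This module has pairwise distinct composition factors. Hence a map out of it is injective as soon as it kills none of the basis paths.

By Lemma \ref{basis}, a Nakayama automorphism which fixes the vertices merely rescales the arrows. Therefore
\begin{equation}\label{serre}
\Se[a,b]\cong\Sigma^{-1}[a,b]\sh{-h}.
\end{equation}

\begin{lemma}\label{resolution}
Let $U=[a,b]$ have length $l\leq v-2$. Put $\beta=\bar\alpha_a$ and $\gamma=f\alpha_b$, with targets $s$ and $s'$. There is an exact sequence
\[
0\to U\sh{2h}\to P_b\xrightarrow{d_3}P_{a-1}\oplus P_{s'}\xrightarrow{d_2}P_s\oplus P_{b+1}\xrightarrow{d_1}P_a\to U\to0,
\]
where the first map has image $u_{b,a+v}\Lambda$, and the others are left multiplication by
\[
d_1=\begin{bmatrix}\beta&u_{a,b+1}\end{bmatrix},\qquad
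d_2=\begin{bmatrix}f\beta&z\\-c_\beta u_{b+1,a+v-1}&\gamma\end{bmatrix},\qquad
d_3=\begin{bmatrix}u_{a-1,b}\\ c_\beta c_\gamma^{-1}f\gamma\end{bmatrix}.
\]
Here $z=0$ if $l\geq2$. If $l=1$, then $z$ is $-c_{\alpha_a}$ times the $g$-path of length $v-2$ starting with $g\beta$. In particular, $\Omega^4U\cong U\sh{2h}$ and $\dim\Omega^jU>v$ for $j=1,2,3$.
\end{lemma}

\begin{proof}
We have $f^2\beta=\alpha_{a-1}$ and $f^2\gamma=\alpha_b$, so \eqref{rel} shows that this is a complex. For $l=1$, the first entry of $d_2d_3$ vanishes because $c_{f\beta}c_\gamma=c_\beta c_{\alpha_a}$, which is the identity $\kappa(\beta)\kappa(\alpha_a)=1$.

The image of $d_1$ has dimension $2v-l$. The map $d_3$ is injective on $P_b/u_{b,a+v}\Lambda$: its first entry is non-zero on the basis paths around $p$, and its second entry on the remaining ones. So the image of $d_3$ also has dimension $2v-l$. It remains to show that the image $I$ of $d_2$ has dimension at least $2v+l$. Note that $\dim\delta\Lambda=v+1$ for every arrow $\delta$.

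Let $l\geq2$. The projection of $I$ to $P_s$ is $(f\beta)\Lambda$. The kernel of this projection contains $\gamma\Lambda$. It also contains the $l$ paths $u_{b+1,j}$ with $a+v+1\leq j\leq b+v+1$, as one sees by multiplying the first column by $u_{a+v-1,j}$. Exactly two of these paths lie in $\gamma\Lambda$. Hence $\dim I\geq2(v+1)+l-2$.

Let $l=1$. The projection is $(f\beta)\Lambda+z\Lambda$, of dimension $v+2$. The kernel contains the $v-1$ $g$-paths of lengths $2,\dots,v$ which start with $\gamma$. The claim follows.
\end{proof}

\begin{lemma}\label{oneline}
If $a\leq b<d\leq a+v-2$, then there are triangles
\begin{gather*}
[b+1,d]\to[a,d]\to[a,b],\\
\Sigma[d+1,b+v]\to[a,d]\to\Sigma^{-1}[b+1-v,a-1].
\end{gather*}
\end{lemma}

\begin{proof}
The first triangle comes from a short exact sequence. For the second, let $\gamma=\bar\alpha_{b+1}$ have target $s$ and put $u=u_{b+1-v,a}$, a path of length at least $2$. Then $\Omega[b+1-v,a-1]=u\Lambda+\gamma\Lambda$. Sending the generator $y$ of $[a,d]$ to $u$ and $e_s$ to $\gamma$ defines an epimorphism
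\[
[a,d]\oplus P_s\to u\Lambda+\gamma\Lambda,
\]
whose kernel $L$ has dimension $v+d-b$. Since $uu_{a,b}=A_{\bar\gamma}$, the element $(c_\gamma yu_{a,b},-f\gamma)$ lies in $L$. It is killed by $u_{b,d+1}$, because $f^2\gamma=\alpha_b$ and $d+1-b\geq2$.

We obtain a map $P_b/u_{b,d+1}\Lambda\to L$. Its first component is non-zero on the basis paths around $p$, and its second component on the remaining ones. So it is injective, and hence bijective for dimension reasons. Now use \eqref{cosyz}.
\end{proof}

The next lemma involves both endpoints of an edge. We give this edge the number $0$ at each endpoint, use primes for the second endpoint, and take $x_0=x_0'=0$. Let $S=[0,0]$. For $1\leq b\leq v-2$ we put
\begin{equation}\label{FG}
\begin{aligned}
F_+&=[0,b],& G_+&=\Sigma^2[b+1,v],\\
F_-&=\Sigma^{-1}[b+1-v,-1],\qquad& G_-&=\Sigma^n[1,b].
\end{aligned}
\end{equation}
There are natural maps $F_\pm\to S$, with cones $\Sigma[1,b]$ and $[b+1-v,0]$. These cones are indecomposable, so the maps are non-zero. We define $F'_\pm$ and $G'_\pm$ in the same way at the second endpoint, using an integer $1\leq d\leq v-2$.

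\begin{lemma}\label{twolines}
For any signs $\sigma,\tau$ there are triangles
\[
F_\sigma\oplus F'_\tau\to S\to Y\qquad\text{and}\qquad G\to Y\to Z,
\]
where $Z\approx\Sigma^nS$ and $G$ is an extension of two objects $\approx G_\sigma$ and $\approx G'_\tau$.
\end{lemma}

\begin{proof}
Put $V=u_{0,b+1}\Lambda+u'_{0,d+1}\Lambda\subseteq P_0$ and $W=P_0/V\cong\Sigma V$. By Lemma \ref{basis} there are exact sequences
\begin{gather*}
0\to W\to[0,b]\oplus[0,d]'\to S\to0,\\
0\to S\sh h\to[b+1,v]\oplus[d+1,v]'\to V\to0,\\
0\to S\sh h\to V\to[b+1,v-1]\oplus[d+1,v-1]'\to0,\\
0\to[1,b]\oplus[1,d]'\to W\to S\to0.
\end{gather*}
In view of \eqref{approx}, the first two settle the case $(+,+)$ with $Y=\Sigma W$ and $Z=\Sigma^3S\sh h$. The last two settle the case $(-,-)$ with $Y=V\sh{-h}$ and $Z=\Sigma^{-1}S\sh{-h}$.

By symmetry, only the case $(+,-)$ remains. Put $a=d+1-v$. By the octahedral axiom, $Y$ is the cone of the composite $[0,b]\to S\to[a,0]'$. Thus $Y=\Sigma L$, where $L$ is the kernel of the epimorphism $[0,b]\oplus P'_a\to[a,0]'$. We have $\dim L=v+b+d+1$.

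Let $\gamma=\overline{\alpha'_a}$ have target $s$, and let $y$ generate $[0,b]$. Then $L$ is generated by $(y,-u'_{a,0})$ and $(0,\gamma)$. The kernel $H$ of the resulting map $P_0\oplus P_s\to L$ has dimension $3v-b-d-1$. By \eqref{rel}, it contains
\[
r_1=(u_{0,b+1},0)\qquad\text{and}\qquad r_2=(c_\gamma u'_{0,d},f\gamma).
\]
We have $r_1\Lambda\cong[b+1,v]$. Since $f^2\gamma=\alpha'_d$ and $v-d\geq2$, the element $r_2u'_{d,v}$ lies in $\soc P_0\subseteq r_1\Lambda$. Hence $r_2$ induces a map
\[
P'_d/u'_{d,v}\Lambda\to H/r_1\Lambda .
\]
The first component shows that it does not kill the paths $u'_{d,j}$ with $j<v$, and the second component shows this for the other basis paths. Both modules have dimension $2v-d-1$, so the map is bijective.

As $Y\cong\Sigma^2H$, we obtain from \eqref{cosyz} a triangle
\[
\Sigma^2[b+1,v]\to Y\to\Sigma^3[0,d]'\sh h .
\]
Compose the last map with $\Sigma^3[0,d]'\sh h\to\Sigma^3S\sh h=Z$, whose fiber is $\Sigma^3[1,d]'\sh h\approx G'_-$. The octahedral axiom gives the claim.
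\end{proof}

\section{Dissections and cluster-tilting}\label{sec:ct}

In this section we attach a subcategory of $\T$ to a dissection, and verify that it satisfies the conditions of Proposition \ref{criterion}.

\subsection{The subcategory of a dissection}

The \emph{polygon} of a vertex $p$ of $\TT$ is the $v$-gon whose sides are the edges at $p$ and whose vertices are the corners at $p$.

\begin{definition}
An \emph{$n$-dissection} consists of a set of pairwise non-crossing diagonals in each polygon, such that the following conditions hold:
\begin{enumerate}
\item Both endpoints of each diagonal have weight $1$.
\item In each cell cut out by the diagonals, the weights of the corners add up to $h$.
\end{enumerate}
\end{definition}

We refer to the corner $\alpha_i$ simply as $i$, and put $t_i=x_{i+1}$. For $i<j<i+v$, let $U(i,j)$ be the module $[i+1,j]$ regraded so that its top has degree $0$.

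Suppose that a diagonal of an $n$-dissection joins $i$ and $j$. Gluing two cells along a diagonal subtracts $2$ from their total weight. Hence $t_j-t_i\equiv1$ modulo $n-1$. Since $t_{i+v}-t_i\equiv h$, exactly one of $t_j-t_i$ and $t_{i+v}-t_j$ is congruent to $1$ modulo $N$. The \emph{module of the diagonal} is $U(i,j)$ in the first case and $U(j,i+v)$ in the second. It has length between $2$ and $v-2$, and both its top and its socle have degree $0$.

We call \emph{arcs} the modules of the diagonals together with the simple modules in degree $0$. We define
\[
\U=\add\{\Phi^kU\mid U\text{ an arc},\ k\in\ZZ\}\subseteq\T .
\]
By Lemma \ref{resolution} we have $\Phi^{4N}U\cong U$, so $\U$ has an additive generator. The same lemma shows that distinct arcs lie in distinct $\Phi$-orbits.

\begin{theorem}\label{ct}
For every $n$-dissection and every cocycle $\kappa$, the preimage $\M$ of $\U$ in $\fmod\widetilde\Lambda$ is an $n$-cluster-tilting subcategory. In particular, $\widetilde\Lambda$ is $n$-representation-finite and $\M$ is $n$-abelian.
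\end{theorem}

The proof needs three lemmas.

\subsection{Rigidity}

\begin{lemma}\label{rigid}
The following statements hold:
\begin{enumerate}
\item We have $\Se\U=\Sigma^n\U$, and $\T(\U,\Sigma^j\U)=0$ for $0<j<n$.
\item Let $U$ be an arc and let $U\to\Sigma^rU\sh k$ be a non-isomorphism. Then its composite with any non-retraction $X\to U$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim follows from \eqref{approx} and \eqref{serre}. Let $U=[a,b]$, with $x_a=0$, and $V$ be arcs. Extend the sequence of Lemma \ref{resolution} periodically to a complete resolution $P_\bullet$. The groups $\T(U,\Sigma^rV\sh k)$ form the cohomology of the complex $\Hom_\Lambda(P_\bullet,V)$ of ungraded maps.

This complex has a basis indexed by pairs consisting of a generator of $P_\bullet$ and a composition factor of $V$ at the same vertex of $Q$. If the generator has homological degree $r$ and internal degree $y$, we call $r-y\in\ZZ/N$ its \emph{value}. If the factor has degree $x$, then the pair contributes to morphisms from $U$ to $\Sigma^{r-y+x}\Phi^{y-x}V$. We call the pair \emph{good} if $r-y+x$ lies in
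\[
I=\{2-n,\dots,-1,0\}=(\ZZ/N)\setminus\{1,\dots,n-1\}.
\]
We must show that only good pairs contribute to cohomology.

Values are periodic, since $4-2h\equiv0$. As $x_b\equiv0$, the generators at $a$, $s$, $a-1$ and $b+1$, $s'$, $b$ have the respective values
\begin{gather*}
0,\qquad 1-w(\beta),\qquad 2-w(\beta)-w(f\beta),\\
1-w(\alpha_b),\qquad 2-w(\alpha_b)-w(\gamma),\qquad 2-n .
\end{gather*}
All six lie in $I$. Hence every pair involving the top or the socle of $V$ is good. This settles the case when $V$ is simple and, by Serre duality, the case when $U$ is simple. Assume now that both are modules of diagonals. We say that $V$ \emph{passes} an arrow if this arrow acts non-trivially on $V$.

Suppose that $V$ belongs to a vertex $p'\neq p$. The complex vanishes unless $p'$ is the far endpoint of one of the four distinct edges $a-1,a,b,b+1$. In that case exactly one of $\beta,f\beta,\gamma,f\gamma$ is a corner at $p'$, and only the generators at its source and its target can occur. If $V$ passes this arrow, then the two pairs cancel. Otherwise each pair involves the top or the socle of $V$.

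Suppose that $V$ belongs to $p$. Only the generators at $a,b+1,a-1,b$ occur, in consecutive degrees. Up to non-zero scalars, the differentials are given by
\[
u_{a,b+1},\qquad u_{b+1,a+v-1},\qquad u_{a-1,b},\qquad u_{b,a+v}.
\]
If $V$ passes neither $\alpha_{a-1}$ nor $\alpha_b$, then each pair involves its top or its socle. If $V$ passes both, then either the first and third or the second and fourth of these paths act non-trivially, and the complex is acyclic.

Finally, suppose that $V$ passes exactly one of the two corners. Since the diagonals do not cross, the other corner is an endpoint of $V$. There are three pairs per period, two of which cancel:
\[
\begin{array}{l|l|c|c}
V\text{ passes}&V\text{ has}&\text{remaining pair}&r-y+x\\ \hline
\alpha_{a-1}&\text{socle }b&a&0\\
\alpha_b&\text{top }a&b&2-n\\
\alpha_{a-1}&\text{top }b+1&a&h-1\equiv2-n\\
\alpha_b&\text{socle }a-1&b&2-n-(h-1)\equiv0
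\end{array}
\]
Here we used $w(\alpha_{a-1})=w(\alpha_b)=1$. The remaining pair is good in each case.

(2) For $V=U$ there are just two pairs per period, in homological degrees $0$ and $3$. Hence $\T(U,\Sigma^rU\sh k)$ vanishes unless the target is $U$ or $\Sigma^3U\sh h\cong\Se U$, and then it is one-dimensional. In the first case a non-isomorphism is zero. In the second the claim follows from Serre duality, as $\T(U,U)=K$.
\end{proof}

\subsection{Chords}

Let $i<j<i+v$ be corners of a polygon, and let $\eps,\eta\in\ZZ/N$ satisfy $\eps-\eta\equiv t_j-t_i-1$ modulo $n-1$. We define an object, up to $\approx$, by
\[
C(i,\eps;j,\eta)=
\begin{cases}
\Sigma^\eps U(i,j)&\text{if }\eps-\eta\equiv t_j-t_i-1,\\
\Sigma^\eta U(j,i+v)&\text{if }\eta-\eps\equiv t_{i+v}-t_j-1 .
\end{cases}
\]
Exactly one of the two cases occurs; we call the chord \emph{forward} or \emph{backward} accordingly. We have $C(i,\eps;j,\eta)\approx C(j,\eta;i+v,\eps)$, so the object does not depend on the order of its two ends. The functor $\Sigma$ adds $1$ to both $\eps$ and $\eta$.

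\begin{lemma}\label{chords}
Let $i,j,k$ be distinct corners in cyclic order. If the first two objects below are defined, then so is the third, and there is a triangle with terms
\[
C(i,\eps;j,\eta)\to C(j,\eta;k,\zeta)\to C(i,\eps+1;k,\zeta).
\]
\end{lemma}

\begin{proof}
Take $i<j<k<i+v$. The three residues
\[
\eps-\eta-(t_j-t_i-1),\quad \eta-\zeta-(t_k-t_j-1),\quad \zeta-(\eps+1)-(t_{i+v}-t_k-1)
\]
add up to $2-h\equiv n-1$. Hence the third object is defined. Moreover, an odd number of the chords from $i$ to $j$, from $j$ to $k$ and from $k$ to $i+v$ are backward.

Rotating the triangle turns the statement into the one for $(j,k,i+v)$ and $(\eta,\zeta,\eps+1)$. So we may assume that the last chord is backward. After shifting, we may also assume that $\eps=-1$ and $t_i=0$. Then the third term is $[i+1,k]$ and $\zeta\equiv1-t_k$.

If the other two chords are forward, then $\eta\equiv-t_j$, and the first two terms are $\Sigma^{-1}[i+1,j]$ and $[j+1,k]$ up to $\approx$. If they are backward, then $\eta\equiv h-t_j-2$, and these terms are $\Sigma^{-2}[j+1-v,i]$ and $\Sigma[k+1,j+v]$. In both cases Lemma \ref{oneline} gives the triangle.
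\end{proof}

Consider a cell with corners $i_0,\dots,i_r$ in cyclic order, of weights $w_0,\dots,w_r$. Note that $r\geq2$. Whether it is a side of the polygon or a diagonal, the arc between $i_{s-1}$ and $i_s$ is
\[
U_s\approx C(i_{s-1},0;i_s,1-w_s),
\]
where $i_{-1}=i_r$. Let $\N$ be as in Proposition \ref{criterion}; it is stable under $\Phi$.

\begin{lemma}\label{cell}
The object $C(i_0,n-w_0;i_{r-1},w_r)$ is defined and belongs to $\N$.
\end{lemma}

\begin{proof}
Put $m_s=w_1+\dots+w_s$ and $D_s=C(i_0,0;i_s,1-m_s)$. Then $D_1\approx U_1$. For $2\leq s<r$, Lemma \ref{chords} gives inductively a triangle with terms
\[
D_{s-1}\to\Sigma^{1-m_{s-1}}U_s\to\Sigma D_s .
\]
The weights of the cell add up to $n+1$, so the object in question is $\Sigma^{n-w_0}D_{r-1}$. It is therefore an iterated extension of objects $\approx\Sigma^{n-w_0-m_{s-1}}U_s$ with $1\leq s<r$. These exponents lie between $w_{r-1}+w_r-1\geq1$ and $n-w_0\leq n-1$.
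\end{proof}

\begin{proof}[Proof of Theorem \ref{ct}]
We check the conditions of Proposition \ref{criterion}. Condition (R1) is Lemma \ref{rigid}(1), and (R2) follows from \eqref{approx}. It suffices to verify (R3) for an arc $U$.

The arc $U$ borders two cells. Label their corners $i_0,\dots,i_r$ and $i'_0,\dots,i'_{r'}$ so that $U=U_0=U'_0$. We shall construct the two triangles with $Z\approx\Sigma^nU$ and with a non-zero map $F\oplus F'\to U$. Then $U\to Z$ is not an isomorphism, and Lemma \ref{rigid}(2) gives the required vanishing.

\emph{The arc $U$ is a diagonal.} Here $i'_0=i_r$ and $i'_{r'}=i_0$, and these corners have weight $1$. Put $j=i_{r-1}$ and $j'=i'_{r'-1}$, so that $i_0,j,i_r,j'$ are in cyclic order. Applying Lemma \ref{chords} four times, and adjusting by powers of $\Phi$, we obtain triangles with terms
\begin{align*}
U_r\to U&\to Y_1\approx C(j,1;i_0,0),\\
U'_{r'}\to Y_1&\to Y_2\approx C(j',1;j,1),\\
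C(i_0,n-1;j,1)\to Y_2&\to Y_3\approx C(i_0,n;j',1),\\
C(i_r,n-1;j',1)\to Y_3&\to Y_4\approx C(i_r,n;i_0,n)\approx\Sigma^nU .
\end{align*}
Take $Y=Y_2$ and $Z=Y_4$. The fiber $F$ of $U\to Y$ is an extension of objects $\approx U_r$ and $\approx U'_{r'}$. It splits by Lemma \ref{rigid}(1), so $F\in\U$ and $U$ is not a summand of $F$. The map $F\to U$ is non-zero because $Y_1$ is indecomposable. The fiber of $Y\to Z$ belongs to $\N$ by Lemma \ref{cell}.

\emph{The arc $U$ is simple.} The two cells lie in the polygons of the two endpoints of an edge, and we use the notation of \eqref{FG}. In the first polygon $i_r=-1$, $i_0=0$ and $i_{r-1}=b$ with $1\leq b\leq v-2$. Also $t_{-1}=0$ and $t_0=w_0$. Put
\[
E=\Sigma^{w_r-1}U_r\approx C(b,w_r-1;v-1,0),\qquad H=C(0,n-w_0;b,w_r).
\]
Each of these two chords is forward if and only if $w_r\equiv h-t_b$. In this case
\[
E\approx\Sigma^{h-t_b-1}U(b,v-1)\approx F_-,\qquad H\approx\Sigma^{n-w_0}U(0,b)\approx G_- .
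\]
Otherwise $w_r\equiv2-t_b$, and
\[
E\approx U(-1,b)=F_+,\qquad H\approx\Sigma^{2-t_b}U(b,v)\approx G_+ .
\]
If $w_r=1$, then $E$ is an arc different from $U$; otherwise $E\in\N$. Moreover, $H\in\N$ by Lemma \ref{cell}. The same holds in the second polygon, so Lemma \ref{twolines} provides the required triangles.
\end{proof}

\section{Periodicity and orbit algebras}\label{sec:periodicity}

We now show that the two classical theorems fail for $\widetilde\Lambda$. The grading shift permutes the blocks of $\widetilde\Lambda$ transitively; let $\Pi$ be one of them.

\subsection{Non-periodic modules}

\begin{proposition}\label{nonperiodic}
Suppose that the product of the values of $\kappa$ along some closed edge path is not a root of unity. Then $\Pi$ has an indecomposable non-projective module which is not periodic.
\end{proposition}

\begin{proof}
Choose a shortest such path. As $\kappa$ is a cocycle, cyclically consecutive edges are distinct and do not lie in a common triangle. Traversing the path twice if necessary, we obtain vertices $p_s$ and oriented edges $E_s$ from $p_{s-1}$ to $p_s$, indexed by $\ZZ/2r$, such that $q=\prod_s\kappa(E_s)$ is not a root of unity.

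Let $u_s$ be the shortest $g$-path from $E_s$ to $E_{s+1}$ around $p_s$, and $u_s'$ the shortest $g$-path from $E_s$ to $E_{s-1}$ around $p_{s-1}$. Their lengths lie between $2$ and $v-2$. By Lemma \ref{basis},
\begin{equation}\label{holonomy}
u_su'_{s+1}=\kappa(E_s)\,u'_su_{s-1},\qquad u_su_{s+1}=0=u'_su'_{s-1}.
\end{equation}

We work with ungraded $\Lambda$-modules. Fix a parity $\eps$, and scalars $\lambda_s\in K^\times$ for the indices $s$ of the other parity. Let $P$ be the projective module with a generator $y_s$ at $E_s$ for each $s$ of parity $\eps$. Let $M_\eps$ be its quotient by the elements
\[
r_s=y_{s-1}u_{s-1}-\lambda_sy_{s+1}u'_{s+1}.
\]
Up to isomorphism $M_\eps$ depends only on $\lambda=\prod\lambda_s$, and we denote it by $M_\eps(\lambda)$.

The submodule generated by the $r_s$ is spanned by these elements and by the $g$-paths which properly extend some $y_su_s$ or $y_su'_s$. Its dimension is thus the sum of the lengths of $u_s$ and $u_s'$ over the indices of parity $\eps+1$. Hence $\dim M_\eps(\lambda)$ is the corresponding sum over the indices of parity $\eps$. By \eqref{holonomy},
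\[
r_su_s=-\lambda_s\,\kappa(E_{s+1})^{-1}\,r_{s+2}u'_{s+2}.
\]
Comparing dimensions, we find $\Omega M_\eps(\lambda)\cong M_{\eps+1}(\lambda')$, where $\lambda'=(-1)^r\lambda\prod\kappa(E_s)^{-1}$ and the product runs over the indices of parity $\eps$. Consequently
\[
\Omega^2M_\eps(\lambda)\cong M_\eps(q^{-1}\lambda).
\]

The modules $M_\eps(\lambda)$ are modules over the string algebra $\Lambda/(A_\alpha\mid\alpha\in Q_1)$, attached to a fixed cyclic word with monodromy $\lambda$. By the classification of band modules \cite[Sec.~3]{BR}, each isomorphism class occurs for only finitely many $\lambda$. So $M=M_\eps(1)$ is not periodic.

The graded module induced from $M$ has underlying module $M^N$, and forgetting the grading commutes with $\Omega$. Hence one of its indecomposable non-projective summands is not periodic.
\end{proof}

\subsection{Orbit algebras}

Let $\widehat A$ be the repetitive category of a basic algebra $A$, and $\nu$ its Nakayama automorphism. An \emph{orbit algebra} of $\widehat A$ is a quotient $\widehat A/\langle\varphi\rangle$, where $\varphi$ is an automorphism acting freely on the objects with finitely many orbits. It is $\ZZ$-graded by the powers of $\varphi$.

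We use three standard properties. Every automorphism commutes with $\nu$ on objects. For each object $x$, the quiver of $\widehat A$ has a path from $x$ to $\nu x$. It has no path from $x$ to $\nu^kx$ with $k<0$.

\begin{proposition}\label{nonorbit}
The algebra $\Pi$ is not socle equivalent to an orbit algebra of a repetitive category.
\end{proposition}

\begin{proof}
Suppose that it is. Then $\Pi/\soc\Pi$ inherits a $\ZZ$-grading, and after conjugation we may assume that its standard idempotents are homogeneous. By Lemma \ref{basis} the arrows are homogeneous as well. Let $D$ be the sum of their degrees. Both sides of the first relation in \eqref{rel} are non-zero modulo the socle. Adding their degrees over all arrows of $\Pi$ gives $2D=(v-1)D$. Hence $D=0$.

On the other hand, fix an object $x$ of $\widehat A$. There are $b>0$ and $a\neq0$ with $\nu^bx=\varphi^ax$, and we may assume $a>0$ after inverting $\varphi$. Thus the quiver of $\Pi$ has an oriented cycle of degree $a$. A cycle of degree $k$ at the image of $x$ yields a path from $x$ to $\varphi^{ka}x=\nu^{kb}x$, so $k\geq0$.

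The quiver of $\Pi$ is connected, and each vertex has two incoming and two outgoing arrows. It is therefore strongly connected, so all its cycles have non-negative degree. Some cycle without repeated arrows has positive degree, and the remaining arrows can be partitioned into cycles. Hence $D>0$, a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

It remains to exhibit $n$-dissections on surfaces of positive genus.

\subsection{Hyperbolic surfaces}

\begin{proposition}\label{existence}
For every $n\geq2$, some closed oriented surface of genus at least $2$ has a simplicial triangulation of constant valence $6n-3$ which admits an $n$-weighting and an $n$-dissection.
\end{proposition}

\begin{proof}
Put $m=2n-1$ and take a hyperbolic equilateral triangle with angles $2\pi/3m$. By Poincar\'e's polygon theorem, it is a fundamental domain for the Fuchsian group generated by the half-turns about the midpoints of its sides. Give its corners the weights $1,n-1,1$, and transport them by the group. Around each vertex of the tessellation this triple is repeated $m$ times. Since $mh\equiv h$, the conditions for an $n$-weighting hold.

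The group is residually finite and virtually torsion-free. Hence it has torsion-free subgroups of finite index whose quotient surfaces have arbitrarily large injectivity radius. For such a subgroup the induced triangulation is simplicial.

In each polygon, join the two outer corners of each triple $(1,n-1,1)$ by a diagonal. This cuts off $m$ cells of weight $h$. The remaining polygon has $2m=(n+1)+3(n-1)$ corners, all of weight $1$. Three diagonals from one corner divide it into four $(n+1)$-gons.
\end{proof}

\begin{theorem}\label{main}
Let $n\geq2$, let $\TT$ be as in Proposition \ref{existence}, and let $\Pi$ be a block of the covering of $\Lambda(\TT,\kappa)$. Then the following statements hold:
\begin{enumerate}
\item For every $\kappa$, the algebra $\Pi$ is self-injective and $n$-representation-finite, and it is not socle equivalent to an orbit algebra of a repetitive category.
\item If $K$ is not algebraic over a finite field, then for a suitable $\kappa$ the algebra $\Pi$ has a non-periodic indecomposable non-projective module. In particular, $\Pi$ is not periodic.
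\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) follows from Theorem \ref{ct} and Proposition \ref{nonorbit}. For (2), choose $q\in K^\times$ of infinite order and an integral $1$-cocycle $z$ with non-zero class in $H^1(\TT,\ZZ)$. Then $\kappa=q^z$ satisfies the hypothesis of Proposition \ref{nonperiodic}.
\end{proof}

\subsection{Frobenius $2$-exact categories}

\begin{example}
Let $n=2$. Then all weights equal $1$, and a $2$-weighting exists precisely when $v$ is odd. A $2$-dissection is an arbitrary triangulation of each polygon. For $v=7$ we recover the example in the Introduction.

Since $N=2$, we have $\Sigma^2\U=\U$. By \cite[Sec.~5]{Ja}, the category $\M$ is therefore a Frobenius $2$-exact category, and $\U$ is an algebraic $4$-angulated category. Thus a Frobenius $2$-exact category with finitely many indecomposable objects can be $2$-cluster-tilting in a module category which has non-periodic objects.
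\end{example}

\end{document}
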